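# Dispersive corrections to acoustic black hole spectra: a local formula to all orders and an exactly solvable flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the spectrum of a sonic horizon in a Bose–Einstein condensate departs from the Planck law. We consider any smooth flow with a single horizon, near which it is analytic. We prove that the flux is a greybody factor times a Planck factor whose temperature is fixed, to all orders in the healing length, by the derivatives of the flow at the horizon. The first correction is given in closed form. For asymmetric tanh flows it has the scaling found numerically by Finazzi and Parentani, and it shows that symmetric flows are exceptionally robust. We also solve the Bogoliubov–de Gennes equation at all frequencies for a family of smooth flows in which the horizon can be removed. This gives two-sided bounds on the temperature, an $\omega^{-1/3}$ spectrum at the critical point, and all the $4\times4$ scattering probabilities of supersonic flows.

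## 1. Introduction

Long sound waves in a stationary flow of velocity $v=-u<0$ and sound speed $c$ propagate in the metric
$$ds^2=-c^2dt^2+(dx-v\,dt)^2 .$$
A zero of $w=c+v$ with slope $\kappa_{\rm K}>0$ is a black hole horizon. It should radiate at the temperature $T_{\rm H}=\kappa_{\rm K}/2\pi$ [1], with $\hbar=k_B=1$. This prediction is known to survive dispersion when the healing length $\xi$ is small [2–4].

Finazzi and Parentani [5] tested it numerically in the flows
$$\frac{w}{c_0}=D_1+D\tanh\frac{\kappa x}{Dc_0}.\tag{1}$$
Their spectra stay nearly Planckian until $|D_1|\to D$, where the horizon disappears. At given $\omega_{\max}/\kappa$, with $\omega_{\max}$ the cutoff frequency, the leading deviations depend only on $D_1/D$. They left open the $4\times4$ scattering in supersonic flows.

Several analytical results are available.

- Matched asymptotics indicates corrections of order $\xi^2$ or smaller in model equations [6].
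- Connection formulae give the leading thermal result [7, 8] and relate its accuracy to the size of the near-horizon region [7].
- Frequency dependent temperatures have been obtained from a leading-order phase integral [9] and from an effective horizon [10], without remainder estimates.
- The limit $\omega\to0$ is understood for general condensate flows [11].
- Exact solutions exist for steps [12], for a linear velocity [13], and for a tanh profile in dielectrics [14].

To our knowledge, the complete first correction to the temperature of a general flow has not been obtained. We derive it here from the full Bogoliubov–de Gennes (BdG) equation, as part of an expansion to all orders with a controlled remainder (Section 2). Since this expansion requires a horizon, we treat the critical and supersonic regimes by an exact solution (Section 3).

## 2. Phonon spectra in general transonic flows

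### 2.1 Settings

We consider a one dimensional condensate of atoms of mass $m$, and write
$$\epsilon=\frac1{2m}=\frac{c\,\xi}{\sqrt2},\qquad \Delta=c^2-u^2 .$$
The density is proportional to $1/u$. At frequency $\omega>0$, the density and phase perturbations $\varrho,\theta$ obey [4, 11]
$$(i\omega+u\partial_x)\varrho=\epsilon u(\theta'/u)',\qquad (i\omega+u\partial_x)\theta=c^2\varrho/\epsilon-\epsilon u(\varrho'/u)' .$$
Set $\eta=(\epsilon\theta'/u-\varrho)/i\omega$. The first equation gives $\varrho=u\eta'$, and the derivative of the second becomes
$$L_\omega\eta\equiv\epsilon^2(u\eta'')''-(V\eta')'+i\omega\left[u^2\eta'+(u^2\eta)'\right]-\omega^2u\eta=0,\tag{2}$$
where $V=u\Delta-\epsilon^2u(\ln u)''$. Equivalently, $Y=(\eta,\sigma,\chi,\psi)$ obeys
$$\eta'=\chi,\quad \epsilon\chi'=\psi/u,\quad \epsilon\psi'=V\chi+\sigma-i\omega u^2\eta,\quad \sigma'=\omega^2u\eta-i\omega u^2\chi .\tag{3}$$

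The first three relations define $\chi,\psi,\sigma$ for any function $\eta$. For a second function $\zeta$ we define them with $\omega\to-\omega$, and put
$$[\zeta,\eta]=i\left\{\zeta\sigma_\eta-\sigma_\zeta\eta-\epsilon(\chi_\zeta\psi_\eta-\psi_\zeta\chi_\eta)\right\}.$$
Differentiation gives
$$[\zeta,\eta]'=i(\zeta L_\omega\eta-\eta L_{-\omega}\zeta).\tag{4}$$
Hence $J(\eta_1,\eta_2)=[\bar\eta_1,\eta_2]$ is constant on solutions. Up to a positive constant, it is the flux of the Bogoliubov norm.

In the asymptotic regions $L$ ($x\to-\infty$) and $R$ ($x\to+\infty$), the wave numbers are the roots of
$$P(k)=\epsilon^2k^4+c^2k^2-\Omega^2,\qquad\Omega=\omega+uk .$$
Waves with different real $k$ are $J$-orthogonal. The wave $e^{ikx}$ carries the flux
$$J=uP'(k)=2u\,\Omega\,v_{\rm gr},\tag{5}$$
and its norm has the sign of $\Omega$.

By Descartes' rule $P$ has one positive root $k^+$. It decreases on $(-\omega/u,0)$, where it has one root $k^v$. The last two roots are either complex conjugate, or real with $k^-<k^p<-\omega/u$ and negative norm. They are real only in a supersonic region and below a threshold frequency. This threshold is $\omega_{\max}\propto1/\epsilon$ on the left and $\omega_{\min}$ on the right, with $\omega_{\min}=0$ if that side is not supersonic. By (5), the real roots split into
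$$\text{incoming: } k_L^+,\ k_L^-,\ k_R^v,\ k_R^p;\qquad \text{outgoing: } k_R^+,\ k_R^-,\ k_L^v,\ k_L^p .\tag{6}$$

The matrix $S$ maps incoming to outgoing amplitudes of waves with $|J|=1$. For $\omega_{\min}<\omega<\omega_{\max}$ it belongs to $U(2,1)$. Let $\alpha,\beta,\mathcal R$ be its elements leading to $k_R^+$ from $k_L^+,k_L^-,k_R^v$. Since $|\alpha|^2-|\beta|^2+|\mathcal R|^2=1$, the spontaneous flux $n_\omega=|\beta|^2$ is exactly
$$n_\omega=\frac{\mathcal G_\omega}{e^{\omega/\Theta_\omega}-1},\qquad \mathcal G_\omega=1-|\mathcal R|^2,\qquad e^{\omega/\Theta_\omega}=\left|\frac\alpha\beta\right|^2 .\tag{7}$$
Thus $\Theta_\omega$ is the temperature function of [5] after removal of the greybody factor $\mathcal G_\omega$.

### 2.2 The temperature to all orders

We fix a flow with the following properties, and let $\epsilon\to0$.

- The functions $u$ and $c$ are smooth and positive, and analytic near $x=0$.
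- They approach positive constants as $x\to\pm\infty$. The differences and all their derivatives are $O(e^{-\gamma|x|})$ for some $\gamma>0$.
- The function $w$ has the sign of $x$, including at $\pm\infty$, and $\kappa_{\rm K}=w'(0)>0$.

No symmetry or monotonicity is assumed. Below, Res denotes the residue at $x=0$.

**Theorem 1.** *(a) Fix $\omega_1$, $K$ and $N$. For small $\epsilon$, uniformly in $\epsilon^K\le\omega\le\omega_1$, the matrix $S$ exists and*
$$\frac{\omega}{2\pi\Theta_\omega}=\sum_{j<N}\epsilon^{2j}\nu_j(\omega)+O(\omega\epsilon^{2N}).\tag{8}$$
*Each $\nu_j$ is an odd polynomial of degree at most $2j+1$. It is given by the recursion (11) and depends only on finitely many derivatives of $u$ and $c$ at the horizon. In particular*
$$\Theta_\omega=T_{\rm H}\left[1+\epsilon^2(A+B\omega^2)+O(\epsilon^4)\right],\tag{9}$$
$$A=2\kappa_{\rm K}\,{\rm Res}\left(\frac{u\Delta'^2}{\Delta^4}-\frac{u''}{\Delta^2}\right),\qquad B=\frac{\kappa_{\rm K}}2\,{\rm Res}\,\frac1{c\,w^4}.\tag{10}$$

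*(b) At fixed $\omega>0$, $\mathcal G_\omega=\mathcal G^0_\omega+O(\epsilon^2)$, where $\mathcal G^0_\omega$ is the hydrodynamic greybody factor. Hence $n_\omega=\mathcal G_\omega^0/(e^{\omega/T_{\rm H}}-1)+O(\epsilon^2)$.*

### 2.3 Proof

As in [3, 7], we use the mode that decays outside the horizon. We follow it around the horizon by the complex WKB method [15]. Because (4) controls the errors, no near-horizon approximation has to be matched. The constants $C$ and $M$ may change from line to line, and $M$ never depends on the truncation order.

**Step 1: formal solutions.** For long waves we seek a reduced equation $\eta''=a\eta'+b\eta$. Using it repeatedly turns $(u\eta'')''$ into $\mu\eta'+\tilde\mu\eta$, where
$$U=(ua)'+ua^2+ub,\quad \tilde U=(ub)'+uab,\quad \mu=U'+aU+\tilde U,\quad \tilde\mu=\tilde U'+bU .$$
So $\partial_x^2-a\partial_x-b$ is a right factor of $L_\omega$ if
$$Va=2i\omega u^2-V'+\epsilon^2\mu,\qquad Vb=i\omega(u^2)'-\omega^2u+\epsilon^2\tilde\mu .\tag{11}$$
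These equations fix $a=\sum\epsilon^{2j}a_j$ and $b=\sum\epsilon^{2j}b_j$ recursively. The coefficients are polynomials in $i\omega$, whose own coefficients are real on the real axis and meromorphic at $0$. Counting $\omega$ and $\partial_x$ with weight one, $a_j$ has weight $2j+1$. Therefore
$$\nu=\sum_j\epsilon^{2j}\nu_j\equiv{\rm Im\,Res}\,a\tag{12}$$
has the structure stated in the theorem.

With $h=2\omega u/\Delta$ and $\lambda=(u\Delta)'/u\Delta$, the lowest order is
$$a_0=ih-\lambda,\qquad b_0=\tfrac i2(h'+h\lambda)-\omega^2/\Delta .$$
Hence $\nu_0={\rm Res}\,h=\omega/\kappa_{\rm K}$. At the next order we integrate by parts twice, since derivatives have no residue:
$${\rm Res}\,\frac{\mu_0}{u\Delta}={\rm Res}\,\frac{ih}{u\Delta}\left[(ua_0)'+ua_0^2+2ub_0\right]=i\,{\rm Res}\,\frac1\Delta\left[\lambda h'-h^3-\frac{2\omega^2h}\Delta\right].$$
The $\epsilon^2$ term of $V$ adds ${\rm Res}\,h(\ln u)''/\Delta$ to $\nu_1$. Now
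$$\lambda h'+h(\ln u)''=h\left(\frac{u''}u-\frac{\Delta'^2}{\Delta^2}\right),\qquad \frac{h^3}\Delta+\frac{2\omega^2h}{\Delta^2}=\frac{\omega^3}{2c}\left[\frac1{w^4}-\frac1{(c+u)^4}\right].$$
Thus $\nu_1=-(\omega/\kappa_{\rm K})(A+B\omega^2)$, and (9) will follow from (8).

For short waves we put $p=\sqrt\Delta$ and
$$\eta=\exp\int y\,dx,\qquad y=\frac p\epsilon+\sum_{j\ge0}\epsilon^jy_j .$$
Equation (2) determines each $y_j$ from the previous ones after a division by $2up^3$. It is invariant under $(p,\epsilon)\to(-p,-\epsilon)$, so $y_j$ has parity $(-1)^j$ in $p$. The even part $E=\sum\epsilon^{2j}y_{2j}$ is therefore meromorphic at $0$.

To relate $E$ to $\nu$, write $L_\omega=\mathcal F\,(\partial_x^2-a\partial_x-b)$. Comparing third derivatives gives
$$\mathcal F=\epsilon^2u\left[\partial_x^2+(a+2u'/u)\partial_x+\dots\right].$$
The right factor maps the two short waves $\pm p$ to solutions of $\mathcal F$. Their Wronskian is $-2(p/\epsilon)^5(1+\dots)\exp\int2E\,dx$, where the dots are a series in $\epsilon^2$ with meromorphic coefficients. Abel's formula then gives $\frac52+2\,{\rm Res}\,E=-{\rm Res}\,a$. Hence, order by order,
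$$2\,{\rm Im\,Res}\,E=-\nu .\tag{13}$$

**Step 2: bounds on the decaying mode.** Define
$$F_\pm=\Delta\chi+(\sigma-i\omega u^2\eta\pm p\psi)/u,\qquad Z=(\eta,\sigma,F_+,F_-).$$
On the real line and in a small complex disc $|x|\le x_0$, Eq. (3) gives, for $x\ne0$,
$$Z'=\left[\epsilon^{-1}{\rm diag}(0,0,p,-p)+O(1+1/|x|)\right]Z .\tag{14}$$
Along any path, therefore,
$$\big|d\ln\|Z\|\big|\le\epsilon^{-1}|{\rm Re}\,dW|+C(1+1/|x|)|dx|,\qquad W=\int_0^xp\,dx .\tag{15}$$
For $|x|\ge\epsilon$, the norms of $Y$ and $Z$ agree within a factor $C/\epsilon$. Across $|x|\le\epsilon$, Eq. (3) changes $\|Y\|$ by a bounded factor.

The coefficients converge exponentially, so each simple root of $P$ gives a solution asymptotic to $e^{ikx}$ (Levinson's theorem [16]). Let $\eta_d$ be the solution that decays at $+\infty$. Let $t$ be the norm of $(\eta,\sigma,F_+)$ divided by $|F_-|$. For $x\ge x_0$, Eq. (14) gives
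$$-t'\le C(1+t)^2-pt/\epsilon .$$
At $+\infty$ the vector $Z$ aligns with an eigenvector of the limiting matrix, for which $t=O(\epsilon)$. The inequality preserves this bound down to $x_0$. We normalize $\eta_d$ by $F_-(x_0)=e^{-W(x_0)/\epsilon}$.

Let $X=(5/\gamma)\ln(1/\epsilon)$. Since ${\rm Re}\,W=0$ for $x<0$, Eq. (15) gives $\|Y\|\le\epsilon^{-M}$ on $[-X,x_0]$.

For $x<-X$, the system (3) differs from its limit by $O(\epsilon^{-1}e^{-\gamma|x|})$. The limiting $4\times4$ matrix has norm $O(1/\epsilon)$ and imaginary eigenvalues. By its triangular form, its propagator over a distance $d$ is $O(\epsilon^{-3}(1+d)^3)$. Variation of constants and Gronwall's lemma give
$$|\eta_d|\le\epsilon^{-M}(1+|x|)^3\qquad(x\le0).\tag{16}$$

On each half of the circle $|x|=x_0$, ${\rm Re}\,W$ decreases from both ends to a single minimum near $\arg x=\pm2\pi/3$, provided $x_0$ is small. Integrating (15) from both ends towards this minimum gives
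$$|\eta_d|\le\epsilon^{-M}\left|e^{-W/\epsilon}\right|\qquad(|x|=x_0,\ |\arg x|\le\pi).\tag{17}$$

**Step 3: going around the horizon.** We truncate the series at a high order $2n$. We write $\approx$ for equality up to $O(\epsilon^{n'})$, where $n'\to\infty$ with $n$. Let
$$f=\exp\Big(\frac W\epsilon+\int_{x_0}^x\sum_{j\le2n}\epsilon^jy_j\,dx\Big),$$
so that $L_\omega f/f\approx0$. Let $\tilde f$ be the same function with $\omega\to-\omega$. Continue both through the upper ($+$) or lower ($-$) half circle, and then along the negative axis. There $\tilde f_\pm=\bar f_\mp$.

For $x\le-x_0$ we add to $f_\pm'/f_\pm$ the constant, $\approx0$, that makes its limit exactly $ik_L^\pm$. We keep $\tilde f_\pm=\bar f_\mp$. The residual $L_\omega f_\pm/f_\pm$ is now both $\approx0$ and $O(\epsilon^{-2}e^{-\gamma|x|})$. By taking the geometric mean, it is $O(\epsilon^{n'}e^{-\gamma|x|/2})$.

The moduli $|f_\pm|$ are bounded above and below on this half line. Thus $f_\pm\to C_\pm e_\pm$, where $e_\pm$ are the waves $k_L^\pm$ with $J=\pm1$, and $|C_\pm|^2$ is of order $1/\epsilon$.

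At $x_0$, the bound $t=O(\epsilon)$ gives $[\tilde f,\eta_d]=iu(x_0)+O(\epsilon)$. By (4), (16) and (17), this pairing is constant up to $\approx$ along both paths to $-\infty$. If $d_\pm$ are the amplitudes of $e_\pm$ in $\eta_d$, it follows that
$$|C_+d_+|\approx|C_-d_-|=u(x_0)+O(\epsilon).\tag{18}$$
In the same way, $\pm|C_\pm|^2\approx[\tilde f_\mp,f_\pm]$ evaluated at $-x_0$.

Now carry the pair $(\tilde f_-,f_+)$ once counterclockwise around the circle. The exponents $W$ of its two members are opposite, so their product stays bounded. By (4) their pairing is again constant up to $\approx$.

The function $\tilde f_-$ becomes $\tilde f_+$. The function $f_+$ becomes the continuation of $f_-$ through two full turns. The odd part of $y$ integrates to zero over two turns, so this continuation is $f_-\exp(4\pi i\,{\rm Res}\,E)$. Using (13), we get $|C_+|^2\approx e^{2\pi\nu}|C_-|^2$. With (18),
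$$|d_-/d_+|^2\approx e^{2\pi\nu}.\tag{19}$$
All these estimates are uniform for $0<\omega\le\omega_1$.

**Step 4: the Bogoliubov coefficients.** The bounded solutions form a space of dimension three. So there is a nonzero one, $\eta_H$, containing neither $k_L^v$ nor $k_L^p$. Let $H_\pm$ be its amplitudes on $e_\pm$.

Evaluating $J(\eta_d,\eta_H)$ at both infinities gives the exact relation $\bar d_+H_+=\bar d_-H_-$. For $\omega\ge\epsilon^K$, Eq. (19) then implies $|H_+|>|H_-|$. The flux of $\eta_H$ is thus positive, so $\eta_H$ must contain the wave $k_R^+$.

A bounded solution is therefore determined by its three outgoing amplitudes. The map from these to the incoming amplitudes preserves a nondegenerate form, so it is invertible and $S$ exists.

Normalize the amplitude of $k_R^+$ to one. The incoming amplitudes $H_+,H_-,H_v$ then form a column of $S^{-1}$. Since $S\in U(2,1)$, their moduli are $|\alpha|,|\beta|,|\mathcal R|$. Hence $|\alpha/\beta|^2\approx e^{2\pi\nu}$. As $n$ is arbitrary and $\nu_j=O(\omega)$, this proves (a).

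**Step 5: the greybody factor.** Fix $\omega>0$. We first bound $\eta_H$, whose amplitudes $\alpha$ and $\beta$ are bounded by (7) and (8).

For $x\le-X$, variation of constants from $-\infty$ is a contraction. Equation (15) then gives $\|Y\|\le\epsilon^{-M}$ up to $x_1=C_1\epsilon^{2/3}$.

For large $C_1$ and $x\ge x_1$, the term $p/\epsilon$ dominates the error in (14). Let $G$ be the norm of $(\eta,\sigma,F_-)$. If $|F_+|>G$ at some such point, this inequality would persist and $F_+$ would grow exponentially. So $|F_+|\le G$ and $G'\le C(1+1/x)G$, which extends the bound to $X$.

Beyond $X$ we repeat this argument in the eigenbasis of the limiting matrix. That basis is uniformly well conditioned at fixed $\omega$, and the error term is now $O(\epsilon^{-1}e^{-\gamma x})$. Thus $\|Y\|\le\epsilon^{-M}$ on the whole line. At $x=\pm\epsilon^{-1/2}$, the mode equals its propagating asymptotic waves up to $\approx$.

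Next write $L_\omega=L_0+\epsilon^2L_1$. The hydrodynamic operator $L_0$ has a regular singular point at $0$, with exponents $0$ and $i\omega/\kappa_{\rm K}$. The Frobenius method therefore gives functions $\phi_j$, smooth on the whole line, with
$$L_0\phi_0=0,\qquad\phi_0(0)=1,\qquad L_0\phi_j=-L_1\phi_{j-1}.$$
At large $|x|$, up to exponentially small terms, $\phi_j$ is a sum of the two hydrodynamic waves times polynomials of degree at most $j$. These terms solve the limiting equation order by order. They are therefore the expansion of a combination of the two exact long waves, with amplitudes that are series in $\epsilon^2$.

Call these amplitudes $t_+,t_v$ on the right. The flux of $\phi_0$, evaluated at the horizon, is $-2\omega u^2<0$. Hence $|t_+|<|t_v|$ at $\epsilon=0$, where $1-|t_+/t_v|^2$ is by definition $\mathcal G^0_\omega$.

The sum $\phi=\sum_{j\le n}\epsilon^{2j}\phi_j$ obeys $L_\omega\phi=O(\epsilon^{2n+2}(1+|x|)^n)$. By (4), $J(\phi,\eta_H)$ takes the same value at $x=\pm\epsilon^{-1/2}$, up to $\approx$. On the left it is $\approx0$, since $\eta_H$ contains only short waves there. On the right it is $\approx\bar t_+-\bar t_vH_v$. So $|\mathcal R|\approx|t_+/t_v|$, which proves (b). ∎

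### 2.4 Asymmetric tanh flows

We apply (10) to the flows (1), with $c_0=1$ and $\delta=D_1/D\in(-1,1)$. As in [4], we share $w$ between $c$ and $u$ according to $c=1+\bar qw$ and $u=1-qw$, where $\bar q=1-q$. Then $\kappa_{\rm K}=\kappa(1-\delta^2)$ and
$$w'=\kappa_{\rm K}(1-e_1w+e_2w^2),\qquad e_1=\frac{-2\delta}{D(1-\delta^2)},\quad e_2=\frac{-1}{D^2(1-\delta^2)} .$$
Also $\Delta=2w(1+\tau w)$ with $\tau=\frac12-q$. Taking $w$ as the variable in the residues gives
$$A=\tfrac12\kappa_{\rm K}^2\left(qe_2+\tau e_1+2\tau^2\bar q\right),$$
$$B=\tfrac12\left[e_1^3-2e_1e_2-\bar q(e_1^2-e_2)+\bar q^2e_1-\bar q^3\right].\tag{20}$$

For small $D$ one has $\epsilon\,\omega_{\max}=[2D(1-\delta)/3]^{3/2}(1+O(D))$ [17]. At fixed $\delta$ the first correction becomes
$$\epsilon^2(A+B\omega^2)=-\frac{16}{27}\,\frac{\delta(1+\delta^2)}{(1+\delta)^3}\,\frac{\omega^2}{\omega_{\max}^2}+O\!\left(D\,\frac{\omega^2+\kappa^2}{\omega_{\max}^2}\right).\tag{21}$$
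This has three consequences.

- At $\omega=T_{\rm H}$, the leading term depends only on $\omega_{\max}/\kappa$ and $D_1/D$. This is the scaling observed in [5] for the total flux. Equation (20) gives its violation at finite $D$.
- The temperature grows with $\omega$ for $D_1<0$, in line with the blue spectra of [5]. It decreases for $D_1>0$.
- For $D_1=0$ the leading term cancels, leaving $-\epsilon^2(q\kappa^2+\bar q\omega^2)/2D^2$ at small $D$. Symmetry thus reduces the deviation by one power of $D$.

## 3. Phonon spectra when the horizon disappears

### 3.1 An exact solution

We now take $u$ constant and
$$c^2(x)=\frac{c_R^2+c_L^2}2+\frac{c_R^2-c_L^2}2\tanh\frac x{2\ell},\qquad c_L<c_R .\tag{22}$$
To first order in $w/u$ this is the flow (1) with $q=0$. It is subsonic, transonic or supersonic according to the value of $u$. No parameter is assumed small. We write $s(k)=\sinh(\pi\ell k)$.

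**Theorem 2.** *Let $\omega>0$ differ from $\omega_{\min}$ and $\omega_{\max}$. For every incoming wave $i$ and outgoing wave $o$,*
$$|S_{oi}|^2=\prod_{i'\ne i}\left|\frac{s(k_o-k_{i'})}{s(k_i-k_{i'})}\right|\ \prod_{o'\ne o}\left|\frac{s(k_i-k_{o'})}{s(k_o-k_{o'})}\right| ,\tag{23}$$
*where the products run over the real incoming and outgoing roots in (6).*

The reduction of a fourth order equation with a tanh profile to Mellin–Barnes integrals was used for dielectrics by Trevisan, Belgiorno and Cacciatori [14], who also obtained products of hyperbolic sines. We adapt it to the BdG equation, with an integrand that gives the scattering modes directly in all regimes.

**Proof.** Set $\ell=1$, $z=e^x$ and $\eta'=(1+z)f$. Since
$$P_R(k)-P_L(k)=(c_R^2-c_L^2)k^2,\tag{24}$$
the derivative of (2) reads
$$P_L(-i\partial_x)f+P_R(-i\partial_x)(zf)=0 .\tag{25}$$
Conversely, each solution of (25) gives a solution of (2), because $L_\omega1=-\omega^2u$ allows us to adjust the integration constant.

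Let $l_j$ and $r_j$ be the roots of $P_L$ and $P_R$. All eight are distinct, by (24) and $P(0)\neq0$. Exactly four are incoming or growing, where growing means ${\rm Im}\,l_j>0$ or ${\rm Im}\,r_j<0$. Let $\mathcal N(k)$ be the product of $s(k-k')$ over the three of these roots $k'$ other than $k_i$. Define
$$\hat f(k)=\mathcal N(k)\prod_{j=1}^4\Gamma\big(i(l_j-k)\big)\,\Gamma\big(1+i(k-r_j)\big),\qquad f(x)=\int_{{\rm Im}\,k=1/2}\hat f(k)\,e^{ikx}dk .$$
By Stirling's formula, $\hat f$ decays on horizontal lines like a power times $e^{-\pi|k|}$.

The Gamma functions have poles at $l_j-in$ and $r_j+i(n+1)$, for integers $n\ge0$. The zeros of $\mathcal N$ cancel those of the growing roots. Hence $\hat f$ is analytic for $0<{\rm Im}\,k<1$. Moreover
$$P_R(k)\hat f(k+i)=-P_L(k)\hat f(k),$$
and this function is analytic for $|{\rm Im}\,k|<1$. Shifting the contour by $i$ proves (25).

As $x\to-\infty$ we have $\eta'\simeq f$, and we move the contour just below ${\rm Im}\,k=0$. As $x\to+\infty$ we have $\eta'\simeq zf$, and we move it just above ${\rm Im}\,k=1$. In both cases $\eta'$ tends to a sum of waves with real $k$. Their amplitudes have modulus $2\pi$ times that of the residue of $\hat f$ at $l_j$ or $r_j+i$.

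To evaluate them we use
$$\Gamma(it)\Gamma(-it)=\frac{\pi}{t\sinh\pi t},\qquad \Gamma(1+it)\Gamma(1-it)=\frac{\pi t}{\sinh\pi t},$$
and the fact that complex roots come in conjugate pairs. The squared amplitude of a real left root $k$ is
$$4\pi^9\left|\frac{P_R(k)}{P_L'(k)}\right|\frac{|\mathcal N(k)|^2}{\prod_{k'\ne k}|s(k-k')|},$$
where $k'$ runs over the other seven roots. For a right root, $L$ and $R$ are exchanged. If two roots differ by an integer multiple of $i$, the result follows by continuity in $\ell$.

By (5), the flux is this quantity times $u|P'(k)|/k^2$. By (24), the prefactor then becomes the same constant for all roots. A growing root appears twice in $|\mathcal N|^2$, and it appears with its conjugate in the denominator. For real $k$ these factors cancel. Thus
$$|J(k)|\propto\frac{\prod_{i'\ne i}s(k-k_{i'})^2}{\prod_{k'\ne k}|s(k-k')|},$$
with only real roots remaining. This vanishes for every incoming wave except $k_i$, so we have constructed the in-mode $i$. The ratio $|J(k_o)/J(k_i)|$ is (23).

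Finally, flux conservation shows that the outgoing amplitudes of these modes span all channels. A bounded solution without incoming waves has outgoing amplitudes $J$-orthogonal to all of them, hence zero. So $S$ is unique. ∎

### 3.2 Bounds on the temperature

Let $c_L<u$ and $\omega_{\min}<\omega<\omega_{\max}$. By (24) the real roots are ordered as
$$k_L^-<k_L^p<k_L^v<k_R^v<0<k_R^+<k_L^+ .$$
Equation (23) gives
$$n_\omega=\frac{s(k_L^+-k_R^+)\,s(k_R^+-k_R^v)\,s(k_L^v-k_L^-)\,s(k_L^p-k_L^-)}{s(k_L^+-k_L^-)\,s(k_R^v-k_L^-)\,s(k_R^+-k_L^v)\,s(k_R^+-k_L^p)},\tag{26}$$
$$e^{\omega/\Theta_\omega}=\frac{s(k_L^+-k_L^p)}{s(k_L^+-k_R^+)}\,\frac{s(k_L^+-k_L^v)}{s(k_L^+-k_R^v)}\,\frac{s(k_R^+-k_L^-)}{s(k_L^p-k_L^-)}\,\frac{s(k_R^v-k_L^-)}{s(k_L^v-k_L^-)} .\tag{27}$$

Define
$$\Sigma=k_R^++k_R^v-k_L^p-k_L^v,\qquad g=\min\left(k_L^+-k_R^+,\ k_L^p-k_L^-\right).$$
Each factor in (27) has the form $s(k_2)/s(k_1)$ with $k_2>k_1\ge g$. The four differences $k_2-k_1$ add up to $2\Sigma$. Integrating $(\ln s)'=\pi\ell\coth(\pi\ell k)$ then yields
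$$\tanh(\pi\ell g)\,\frac{\omega}{2\pi\ell\Sigma}\ \le\ \Theta_\omega\ \le\ \frac{\omega}{2\pi\ell\Sigma}.\tag{28}$$
These bounds hold for any healing length and any steepness, with or without a horizon.

They also give an independent check of Theorem 1. In a transonic flow at fixed $\omega$, $g$ is of order $1/\epsilon$, so the two bounds agree to all orders. Expanding the roots gives
$$\ell\Sigma=\frac\omega{\kappa_{\rm K}}-\epsilon^2\omega^3\,\ell\left[\frac{4u(\Delta+2u^2)}{\Delta^4}\right]_L^R+O(\epsilon^4).$$
For the profile (22), ${\rm Res}\,\Delta^{-j}=\ell(\Delta_R^{-j}-\Delta_L^{-j})$, so this reproduces $B$ of (10). It also requires $A=0$. Equation (10) confirms this, because $\Delta'$ is quadratic in $\Delta$.

### 3.3 The four regimes

In a supersonic region, let $Q=\sqrt{u^2-c^2}/\epsilon$. As $\omega\to0$, $k^\pm\to\pm Q$ there, while $k^v$ and $k^p$ vanish linearly. Four cases arise.

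- **Subsonic, $u<c_L$.** No negative norm wave exists and $n_\omega=0$.

- **Transonic, $c_L<u<c_R$.** Equation (26) holds up to $\omega_{\max}$, where it vanishes with $k_L^p-k_L^-$. At low frequency
$$n_\omega\simeq\frac{4uc_R}{(u+c_R)^2}\,\frac{T_{\rm H}}\omega\,\tanh(\pi\ell Q_L).$$
This recovers the greybody factor and the tanh law of [11].

- **Critical, $u=c_R$.** The surface gravity vanishes but the emission persists. Now $k_R^+\simeq(2u\omega/\epsilon^2)^{1/3}$, and (26) gives
$$n_\omega\simeq\frac{\tanh(\pi\ell Q_L)}{2\pi\ell}\left(\frac{\epsilon^2}{2u\omega}\right)^{1/3}.\tag{29}$$
The temperature function of [5] therefore vanishes as $\omega^{2/3}$.

- **Supersonic, $u>c_R$.** Equation (26) holds above $\omega_{\min}$. Below it, (23) gives all sixteen probabilities. The flux in $k_R^+$ is the sum of the contributions of $k_L^-$ and $k_R^p$. The second is $O(\omega)$, and the first has a finite limit:
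$$n_\omega\to\frac{\sinh^2\left[\pi\ell(Q_L-Q_R)\right]}{\sinh(2\pi\ell Q_L)\,\sinh(2\pi\ell Q_R)} .\tag{30}$$

## 4. Comments and conclusions

The temperature of a sonic horizon is a local quantity to all orders in the healing length. Two flows that coincide near the horizon have the same $\Theta_\omega$, up to terms smaller than any power of $\xi$, even if their cutoffs $\omega_{\max}$ differ. The cutoff appears in (21) because a tanh profile ties the asymptotic values of $w$ to its derivatives at the horizon. This makes precise the role given to the near-horizon region in [7].

The first correction involves derivatives up to fourth order and has two parts. The term $B\omega^2$ distorts the Planck shape, and is of the order accessible to a phase integral such as that of [9]. The term $A$ shifts the temperature even at low frequency, and comes from higher WKB orders. At $\omega\sim T_{\rm H}$ both are of order $\xi^2$, so both are needed.

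When the horizon is removed on the supersonic side, the exact solution shows how thermality is lost. The low frequency spectrum changes from $\omega^{-1}$ to $\omega^{-1/3}$, and then to a constant.

These results have three limits. Theorem 1 concerns a fixed flow and bounded frequencies, so it is not uniform as $|D_1|\to D$ or $\omega\to\omega_{\max}$. Theorem 2 covers those regimes only for the family (22). Finally, for a general flow we have bounded the correction to the greybody factor without giving it in closed form.
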